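\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\orderedprod}{\mathop{\overrightarrow{\prod}}}

\title[Binomial positivity by collection]{Binomial Positivity in Rank 2 Cluster Scattering Diagrams by Collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akagi proved that the normalized exponents of the dilogarithm elements in a rank 2 cluster scattering diagram are nonnegative integer combinations of products $\binom{m}{i}\binom{n}{j}$, with explicit bounds on $i$ and $j$. We give a short, self-contained proof. It is a single induction, in which a word of labelled letters is sorted as in P.~Hall's collection process, and each coefficient counts letters of the sorted word. The positivity theorem for scattering diagrams is not assumed. We also give a short derivation of Akagi's formula for the exponents of the vectors $(a,2)$.
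\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A cluster scattering diagram \cite{GHKK18} of rank 2 and type $(m,n)$ is encoded by one identity in its structure group $G$:
\begin{equation}\label{eq:def}
\Psi[e_2]^{n}\,\Psi[e_1]^{m}=\orderedprod_{(a,b)}\Psi[(a,b)]^{u_{(a,b)}(m,n)}.
\end{equation}
Here $\Psi[p]$ is the dilogarithm element of a nonzero vector $p\in\Z_{\ge0}^2$, and the factors on the right are arranged by slope. The exponents $u_{(a,b)}(m,n)$ determine all the walls \cite{Nak23}. Definitions are given in Section~\ref{sec:dilog}.

Akagi \cite{Aka25} found the general form of these exponents as functions of $m$ and $n$. His proof combines recurrences in $m$ and $n$, the closure of nonnegative binomial expansions under composition, and a separate argument for the degree bounds. It also relies on the ordering lemma \cite[Prop.~III.5.4]{Nak23}, a version of the positivity theorem \cite[Prop.~C.13]{GHKK18}. Gr\"afnitz and Luo \cite[Thm.~2]{GL23} obtained the polynomiality, the degrees and a vanishing property of the binomial expansion by deforming scattering diagrams. They also take positivity from \cite{GHKK18}. Related results on the coefficients of wall functions were obtained from tight gradings and quiver moduli in \cite{BLM25,BLMMR25}.

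\subsection{Main results and ideas}
We give a new proof of the following theorem.

\begin{thm}[{\cite[Thm.~7.1]{Aka25}}]\label{thm:main}
For any positive integers $a$ and $b$, there are nonnegative integers $\alpha_{(a,b)}(i,j)$ such that, for all $m,n\in\Z_{\ge0}$,
\begin{equation}\label{eq:main}
u_{(a,b)}(m,n)=\frac{1}{\gcd(a,b)}\sum_{\substack{1\le i\le a\\ 1\le j\le b}}\alpha_{(a,b)}(i,j)\binom{m}{i}\binom{n}{j}.
\end{equation}
\end{thm}

We regard the left side of \eqref{eq:def} as a word of $m+n$ letters, and sort it by exchanging two adjacent letters at a time. The exchange rules come from the theorem in lower degrees, and they do not depend on $m$ or $n$. Each letter created on the way is labelled by the set of initial letters from which it descends. The number of letters with a given label depends only on how many initial letters of each kind the label contains. Counting the labels then gives \eqref{eq:main}, including the positivity and the range of summation.

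Thus the proof needs no recurrence, no identity for binomial coefficients, no deformation of diagrams and no ordering lemma. The only result used without proof is the Baker--Campbell--Hausdorff formula.

The ingredients have the following origins. Counting by labels is the idea of P.~Hall's collection formula for $(xy)^n$ in a group \cite{Hal34}. Its geometric counterpart is the separation of the initial walls in \cite{GPS10,GL23}. The lemmas of Section~\ref{sec:dilog} are standard \cite{KS06,GHKK18,Nak23}. Section~\ref{sec:exchange} uses the similarity transformation of \cite[\S4]{Aka25}, credited there to P.~Cao, which is a form of the change of lattice trick of \cite[App.~C]{GHKK18}. Reducing a pair of walls to lower degrees also underlies the earlier proofs. Our contribution is the observation that Hall's argument, applied to fixed exchange rules, closes this induction and proves every part of the theorem at once.

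\subsection{The structure of the paper}
Section~\ref{sec:dilog} fixes the notation and proves two basic lemmas. Section~\ref{sec:exchange} constructs the exchange rules, and Section~\ref{sec:collection} proves Theorem~\ref{thm:main}. Section~\ref{sec:further}, which is not needed for that proof, contains an example and a direct computation of $u_{(a,2)}(m,n)$.

\section{Dilogarithm elements and ordered products}\label{sec:dilog}

\subsection{The structure group}
Let $N^+=\Z_{\ge0}^2\setminus\{0\}$, $e_1=(1,0)$ and $e_2=(0,1)$. Put
\[
\deg(a,b)=a+b,\qquad \{(a,b),(c,d)\}=bc-ad.
\]
We order $N^+$ totally by writing $p<q$ if $\{q,p\}>0$, or if $q=kp$ for a rational number $k>1$. For example, $e_1<(1,1)<(2,2)<e_2$.

Let $\mathfrak g$ be the Lie algebra of formal sums $\sum_{p\in N^+}c_pX_p$ $(c_p\in\Q)$ with
\[
[X_p,X_q]=\{p,q\}X_{p+q}.
\]
The \emph{structure group} is $G=\exp\mathfrak g$, with the Baker--Campbell--Hausdorff product. We write $(\exp X)^c=\exp(cX)$ for $c\in\Q$. The normal subgroup $G^{>l}$ consists of those $\exp X$ for which $X$ involves only vectors of degree $>l$. For $p\in N^+$, define
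\[
\Psi[p]=\exp\Bigl(\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}X_{kp}\Bigr),
\qquad T_p=\Psi[p]^{1/\gcd(p)},
\]
where $\gcd(p)$ is the greatest common divisor of the two entries of $p$. The symbol $\orderedprod$ denotes a product taken in increasing order from left to right. Such a product is finite modulo each $G^{>l}$.

Write $z^{(a,b)}=x^ay^b$. The derivations $X_p(z^v)=\{p,v\}z^{p+v}$ satisfy the bracket relations of $\mathfrak g$. Hence $G$ acts on $\Q[[x,y]]$ by ring automorphisms. Since $X_{kp}$ kills $z^p$, we have
\begin{equation}\label{eq:action}
\Psi[p]^c(z^v)=z^v(1+z^p)^{c\{p,v\}}.
\end{equation}
In particular, $T_p$ and $T_p^{-1}$ preserve $\Z[[x,y]]$.

Suppose that $g=\exp(\sum_p\gamma_pX_p)\in G^{>l-1}$ and that $p=(a,b)$ has degree $l$. Then
\begin{equation}\label{eq:leading}
\text{the coefficients of $z^p$ in $g(x)/x$ and $g(y)/y$ are $b\gamma_p$ and $-a\gamma_p$.}
\end{equation}
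This shows that the action is faithful.

\subsection{Two basic lemmas}

\begin{lem}[Pentagon relation]\label{lem:pentagon}
We have $T_{e_2}T_{e_1}=T_{e_1}T_{(1,1)}T_{e_2}$.
\end{lem}

\begin{proof}
By \eqref{eq:action}, both sides send $x$ to $x(1+y)$ and $y$ to $y/(1+x+xy)$.
\end{proof}

\begin{lem}\label{lem:factor}
Every $g\in G$ has a unique expression $g=\orderedprod_{p}T_p^{c_p}$ with $c_p\in\Q$, and the $c_p$ with $\deg p\le l$ depend only on $g$ modulo $G^{>l}$. If $g$ is a finite product of elements $T_p$, then all the $c_p$ are integers.
\end{lem}

\begin{proof}
Suppose that the $c_p$ with $\deg p<l$ have been determined, and let $h$ be the ordered product of the corresponding factors, so that $h^{-1}g\in G^{>l-1}$. Factors of degree $l$ are central modulo $G^{>l}$. Thus the condition in degree $l$ is
\[
h^{-1}g\equiv\exp\Bigl(\sum_{\deg p=l}\frac{c_p}{\gcd(p)}X_p\Bigr)\mod G^{>l},
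\]
and it has exactly one solution.

If $g$ is a finite product of elements $T_p$, then $h^{-1}g$ preserves $\Z[[x,y]]$ by induction on $l$. By \eqref{eq:leading}, for $p=(a,b)$ of degree $l$, both $c_pa/\gcd(p)$ and $c_pb/\gcd(p)$ are integers. As $a/\gcd(p)$ and $b/\gcd(p)$ are coprime, $c_p\in\Z$.
\end{proof}

By Lemma~\ref{lem:factor}, the identity \eqref{eq:def} defines the rational numbers $u_{(a,b)}(m,n)$. Apply to it the endomorphism of $\mathfrak g$ that fixes each $X_{(a,0)}$ and kills every other $X_p$. By uniqueness, $u_{(1,0)}(m,n)=m$ and $u_{(a,0)}(m,n)=0$ for $a>1$. The same argument applies to the other axis, so \eqref{eq:def} reads
\begin{equation}\label{eq:ends}
\Psi[e_2]^{n}\Psi[e_1]^{m}
=\Psi[e_1]^{m}\Bigl\{\orderedprod_{i,j\ge1}\Psi[(i,j)]^{u_{(i,j)}(m,n)}\Bigr\}\Psi[e_2]^{n}.
\end{equation}

\section{Similarity transformations and exchange rules}\label{sec:exchange}

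Nonnegativity in degrees below $l$ is enough to exchange any two elements $T_p$ modulo $G^{>l}$.

\begin{prop}[Exchange rule]\label{prop:exchange}
Let $l\ge2$. Assume that $u_{(i,j)}(m,n)\ge0$ for all $m,n\in\Z_{\ge0}$ and all $i,j\ge1$ with $i+j<l$. Then, for any $p<q$ in $N^+$, there is a finite, possibly empty, sequence $r_1,\dots,r_k\in\Z_{>0}\,p+\Z_{>0}\,q$ of vectors of degree at most $l$ such that
\begin{equation}\label{eq:rule}
T_qT_p\equiv T_p\,T_{r_1}\cdots T_{r_k}\,T_q\mod G^{>l}.
\end{equation}
\end{prop}

\begin{proof}
If $p$ and $q$ are parallel, then $T_p$ and $T_q$ commute. If $(p,q)=(e_1,e_2)$, use Lemma~\ref{lem:pentagon}. In all other cases, $D=\{q,p\}$ is positive and one of $p,q$ has degree at least $2$.

Put $F(i,j)=ip+jq$. Since $\{Fv,Fv'\}=D\{v,v'\}$, the map $X_v\mapsto X_{Fv}/D$ is an endomorphism of $\mathfrak g$. The induced endomorphism of $G$ sends $\Psi[v]^c$ to $\Psi[Fv]^{c/D}$. Apply it to \eqref{eq:ends} with the positive integers $m=D/\gcd(p)$ and $n=D/\gcd(q)$. We obtain
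\[
T_qT_p=T_p\Bigl\{\orderedprod_{i,j\ge1}\Psi[ip+jq]^{u_{(i,j)}(m,n)/D}\Bigr\}T_q.
\]
The right side is an ordered product, because $F$ preserves the order. By Lemma~\ref{lem:factor}, each factor in braces is therefore an integer power of $T_{ip+jq}$.

Finally, $\deg(ip+jq)>i+j$ for $i,j\ge1$. So the factors of degree at most $l$ have $i+j<l$, and their exponents are nonnegative by assumption. The other factors lie in $G^{>l}$.
\end{proof}

\section{Collection and the form of the exponents}\label{sec:collection}

We prove Theorem~\ref{thm:main} by induction on $l=a+b\ge2$. The theorem in degrees below $l$ implies the assumption of Proposition~\ref{prop:exchange}, which is vacuous for $l=2$. Throughout this section we fix $l$, and we fix one rule \eqref{eq:rule} for each pair $p<q$.

\subsection{The collection process}
A \emph{letter} $p_{I,J}$ consists of a vector $p\in N^+$ of degree at most $l$ and a \emph{label} $(I,J)$, which is a pair of finite sets of positive integers. The \emph{value} of a word is the product of the elements $T_p$ over its letters. A \emph{descent} is a pair of adjacent letters $q_{I',J'}\,p_{I,J}$ with $q>p$.

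\begin{algo}\label{algo}
As long as the word has a descent, take the leftmost one and make the replacement
\[
q_{I',J'}\;p_{I,J}\ \longrightarrow\
p_{I,J}\;(r_1)_{I\cup I',J\cup J'}\cdots(r_k)_{I\cup I',J\cup J'}\;q_{I',J'},
\]
where $r_1,\dots,r_k$ are given by \eqref{eq:rule}.
\end{algo}

Each step preserves the value modulo $G^{>l}$. The labels are only carried along and have no influence on the steps.

\begin{lem}\label{lem:stop}
Algorithm~\ref{algo} terminates for every word.
\end{lem}

\begin{proof}
Let $\nu_s$ be the number of pairs of letters, not necessarily adjacent, in which the left vector is greater than the right one and the two degrees add up to $s$. Consider a step with $\deg p+\deg q=s$. Among the old letters, it removes one pair counted by $\nu_s$ and changes no other pair. Every new letter has degree at least $s$, so it contributes only to $\nu_{s'}$ with $s'>s$. Hence $(\nu_2,\dots,\nu_{2l})\in\Z_{\ge0}^{2l-1}$ decreases strictly in the lexicographic order.
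\end{proof}

For finite sets $A=\{i_1<\dots<i_m\}$ and $B=\{j_1<\dots<j_n\}$ of positive integers, let $W(A,B)$ be the output of Algorithm~\ref{algo} for the word
\begin{equation}\label{eq:initial}
(e_2)_{\emptyset,\{j_1\}}\cdots(e_2)_{\emptyset,\{j_n\}}\;
(e_1)_{\{i_1\},\emptyset}\cdots(e_1)_{\{i_m\},\emptyset}.
\end{equation}

\begin{lem}\label{lem:labels}
\textup{(a)} Every letter $(a,b)_{I,J}$ of $W(A,B)$ satisfies
\[
\min(a,1)\le|I|\le a,\qquad \min(b,1)\le|J|\le b.
\]
\textup{(b)} Let $A'\subset A$ and $B'\subset B$. Erase from $W(A,B)$ all letters except those whose label $(I,J)$ satisfies $I\subset A'$ and $J\subset B'$. The result is $W(A',B')$.
\end{lem}

\begin{proof}
(a) The inequalities hold in \eqref{eq:initial}. They pass to each new letter, since its label is the union of the labels of the two exchanged letters, and its vector is $ip+jq$ with $i,j\ge1$.

(b) Erase in the same way in every intermediate word. From \eqref{eq:initial} we get the initial word for $(A',B')$. Now consider one step.

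If one of the two exchanged letters is erased, then so are all the new letters, and the surviving word does not change. If neither is erased, then no new letter is erased. In this case the two letters form the leftmost descent of the surviving word, because the full word is nondecreasing up to the first of them. So the surviving word undergoes exactly one step of Algorithm~\ref{algo}.

At the end, the surviving word is a subsequence of a nondecreasing word, so it has no descent. Hence it is $W(A',B')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $a,b\ge1$ with $a+b=l$. For $|I|=i$ and $|J|=j$, define
\[
\alpha_{(a,b)}(i,j)=\text{the number of occurrences of $(a,b)_{I,J}$ in $W(I,J)$}.
\]
This nonnegative integer depends only on $(a,b)$, $i$ and $j$, because renaming the elements of $I$ and $J$ in increasing order commutes with the algorithm. By Lemma~\ref{lem:labels}~(a), it is zero unless $1\le i\le a$ and $1\le j\le b$.

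Let $|A|=m$ and $|B|=n$. The word $W(A,B)$ is nondecreasing, and its value is $\Psi[e_2]^n\Psi[e_1]^m$ modulo $G^{>l}$. By Lemma~\ref{lem:factor}, it has exactly $\gcd(a,b)\,u_{(a,b)}(m,n)$ letters with vector $(a,b)$. By Lemma~\ref{lem:labels}~(b) with $(A',B')=(I,J)$, exactly $\alpha_{(a,b)}(|I|,|J|)$ of them have the label $(I,J)$. Therefore
\begin{align*}
\gcd(a,b)\,u_{(a,b)}(m,n)
&=\sum_{I\subset A,\ J\subset B}\alpha_{(a,b)}(|I|,|J|)\\
&=\sum_{\substack{1\le i\le a\\ 1\le j\le b}}\alpha_{(a,b)}(i,j)\binom{m}{i}\binom{n}{j}.
\end{align*}
This completes the induction. \qed

\section{Further results and examples}\label{sec:further}

\subsection{An example in degree 3}

\begin{ex}
Let $l=3$, $A=\{1,2\}$ and $B=\{1\}$. We display only the first set of each label. Besides the pentagon relation, we need the rule $T_{(1,1)}T_{(1,0)}=T_{(1,0)}T_{(2,1)}T_{(1,1)}$. The algorithm takes three steps:
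\begin{align*}
(0,1)_\emptyset\,(1,0)_1\,(1,0)_2
&\to(1,0)_1\,(1,1)_1\,(0,1)_\emptyset\,(1,0)_2\\
&\to(1,0)_1\,(1,1)_1\,(1,0)_2\,(1,1)_2\,(0,1)_\emptyset\\
&\to(1,0)_1\,(1,0)_2\,(2,1)_{12}\,(1,1)_1\,(1,1)_2\,(0,1)_\emptyset.
\end{align*}
The vector $(2,1)$ occurs once, and it has the full label. So $\alpha_{(2,1)}(2,1)=1$ and $\alpha_{(2,1)}(1,1)=0$, which gives $u_{(2,1)}(m,n)=\binom{m}{2}\binom{n}{1}$.
\end{ex}

\subsection{The exponents of $(a,2)$}
The closed formula of \cite{Aka25} can also be obtained without recurrences. For $r\ge1$, put
\[
s_r=r\binom{r-1}{\lfloor r/2\rfloor}=\Bigl\lceil\frac r2\Bigr\rceil\binom{r}{\lceil r/2\rceil}.
\]

\begin{thm}[{\cite[Thm.~8.9]{Aka25}}]
For $a\ge1$ and $m,n\in\Z_{\ge0}$, we have
\[
u_{(a,2)}(m,n)=\sum_{a/2<k\le a}\binom{k}{r}\binom{m}{k}
\Bigl\{s_r\binom{n}{2}+\Bigl(\frac{s_r}{2}-2^{r-2}\Bigr)\binom{n}{1}\Bigr\},
\]
where $r=2k-a$. The coefficient $s_r/2-2^{r-2}$ vanishes for $r=1,2$.
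\end{thm}

\begin{proof}
We work modulo the ideal of formal sums of the $X_{(i,j)}$ with $j\ge3$. Conjugation acts on $X_v$ in the same way as $G$ acts on $z^v$. So \eqref{eq:action} gives
\[
\log\bigl(\Psi[e_1]^{-m}\Psi[e_2]^n\Psi[e_1]^m\bigr)
=n\sum_{i\ge0}\binom{m}{i}X_{(i,1)}-\frac n4\sum_{i\ge0}\binom{2m}{i}X_{(i,2)}.
\]
By \eqref{eq:ends}, this is also the logarithm of the ordered product of the factors $\Psi[(i,j)]^{u_{(i,j)}(m,n)}$ with $i\ge0$ and $j=1,2$. For this product the Baker--Campbell--Hausdorff series stops after the first bracket. Note that $(i,1)<(j,1)$ for $i>j$, and that $[X_{(i,1)},X_{(j,1)}]=(j-i)X_{(i+j,2)}$.

Comparing coefficients, we get $u_{(i,1)}(m,n)=n\binom{m}{i}$, and then
\[
u_{(a,2)}(m,n)=\frac{n^2}{2}\sum_{\substack{i+j=a\\ i>j\ge0}}(i-j)\binom mi\binom mj
-\frac n4\Bigl\{\binom{2m}{a}-\binom{m}{a/2}\Bigr\},
\]
where $\binom{m}{a/2}=0$ for odd $a$. The right side is the sum of
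\[
\frac{n^2}{2}\max(|I|-|J|,0)-\frac n4
\]
over all ordered pairs of distinct subsets $I,J\subset\{1,\dots,m\}$ with $|I|+|J|=a$.

If $|I\cup J|=k$, then the symmetric difference of $I$ and $J$ has $r=2k-a\ge1$ elements. There are $\binom mk\binom kr$ choices for the union and the symmetric difference, and then $2^r$ choices for $J\setminus I$. If $|J\setminus I|=t$, then $|I|-|J|=r-2t$. Moreover,
\[
\sum_{0\le t\le r/2}(r-2t)\binom rt
=r\sum_{0\le t\le r/2}\Bigl\{\binom{r-1}{t}-\binom{r-1}{t-1}\Bigr\}=s_r.
\]
Thus the $2^r$ choices contribute $s_rn^2/2-2^{r-2}n$ in total. Substituting $n^2/2=\binom n2+n/2$ gives the formula.
\end{proof}

\end{document}
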